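\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{The Extreme Loads of Dynamic Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

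\begin{document}
\maketitle

\begin{abstract}
In the dynamic averaging process, every step selects a uniformly random edge of a graph, adds one unit of load to it, and equalizes its endpoints. For fixed $d$ and every connected $d$-regular graph, we give a formula for the long-run expected gap between the largest and the smallest load, with an additive error that is logarithmic in the gap itself. Each extreme load is approximated by a free energy of the Gaussian free field of the graph. The inverse temperature equals $2$ for the smallest load, and is determined by the edge boundaries of small sets for the largest.

On the two-dimensional torus with $n$ vertices the error is bounded, and the expected gap is
\[
\frac12\Bigl(1+\frac1{\sqrt\pi}\Bigr)^2\log n-\frac{3}{4\sqrt\pi}\log\log n+O(1).
\]
There the largest load matches the maximum of the free field up to $O(1)$, while the smallest load differs from the minimum of the free field already at first order.
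\end{abstract}

\section{Introduction}

A basic measure of a load balancing process is its gap, the difference between the largest and the smallest load. Azar, Broder, Karlin, and Upfal~\cite{ABKU} showed that letting each ball choose between two random bins greatly reduces the imbalance. Peres, Talwar, and Wieder~\cite{PTW} studied the heavily loaded process in which the two bins are the endpoints of a random edge. The loads in this graphical process have been conjectured to fluctuate like a Gaussian free field; see Bansal and Feldheim~\cite{BF}, and Okechukwu~\cite{Okechukwu} for a lower bound of the predicted order on the cycle.

\medskip

In an averaging process, the endpoints of the selected edge share their loads equally. Without arrivals the loads become constant, and the question is how fast~\cite{AldousLanoue,CDSZ,YaoZhang}. With arrivals, the centered loads approach a nontrivial stationary law. Alistarh, Nadiradze, and Sabour~\cite{ANS} introduced this dynamic process on the cycle. Berenbrink, Hintze, Hosseinpour, Kaaser, and Rau~\cite{BHHKR} treated general graphs, and bounded the gap on the two-dimensional torus by $O(\log^{3/2}n)$.

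\medskip

The closest earlier work is that of Kraizberg~\cite{Kraizberg}. He bounded the expected gap on a $d$-regular graph by a constant times a chaining functional of the resistance metric, plus $O_d(\log n)$. He obtained the orders $\sqrt n$ for the cycle and $\log n$ for the two-dimensional torus, and asked which features of the resistance metric govern the gap.

\medskip

In this work we determine the gap itself, rather than its order, for unit arrivals on every regular graph of fixed degree. Two mechanisms contribute. The first is the accumulation of many small arrivals, which produces a Gaussian free field. The second is the presence of \emph{traps}: a small set whose boundary edges are not selected for a long time can drift far from its surroundings, at a cost that is only exponential. We show that their combined effect is to replace the maximum of the free field by a free energy, at a temperature set by the traps. On tori of dimension at least two and on expanders, the whole gap is of order $\log n$, so an estimate with an $O(\log n)$ error cannot separate the two mechanisms.

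\medskip

The two-dimensional torus is the critical case, in which both mechanisms have the same order. The free field dominates the upper extreme, and the largest load shows the $\log\log n$ correction known for the free field from Bramson and Zeitouni~\cite{BZ}. Traps change the leading constant of the lower extreme and remove this correction. Maxima of non-Gaussian planar fields have been analyzed for Gibbs measures such as the Ginzburg--Landau and sine-Gordon fields~\cite{BeliusWu,BH}. The process considered here is not reversible, and we have no Gibbs description of its stationary law.

\medskip

The proof starts from the dual recursion of~\cite{Kraizberg}. We also borrow from there the idea of paying for error terms with the Euclidean norm of the dual vector. We combine this with Lindeberg replacement for free energies, in the spirit of Chatterjee~\cite{Chatterjee}. The new step is to place a separate correction inside each term of the partition function. The errors can then be paid term by term, with no information about the location of the extreme vertices.

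\section{Main Results}

Let $G=(V,E)$ be a finite, simple, connected $d$-regular graph with $n$ vertices, where $d\ge2$. All loads are initially zero. In each step an edge $\{u,v\}$ is selected uniformly and independently, and the loads $x_u,x_v$ are both replaced by $(x_u+x_v+1)/2$. The centered loads $X_v(t)=x_v(t)-t/n$ converge in law as $t\to\infty$ (see Section~\ref{sec:dual}). We write $X$ for the limit, and
\[
\Gap:=\max_vX_v-\min_vX_v .
\]

Let $\Lap$ be the Laplacian of $G$, let $\Lap^+$ be its pseudoinverse, and let $R_{\max}$ be the largest effective resistance between two vertices. The \emph{Gaussian free field} $\Gamma$ is the centered Gaussian vector with covariance $\frac d2\Lap^+$. Its coordinates sum to zero.

\medskip

For a connected set $\emptyset\ne S\subsetneq V$, let $E(S)$ be the set of edges inside $S$, and let $\partial S$ be the set of edges with exactly one endpoint in $S$. Define
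\[
\Theta_S(s):=|E(S)|\bigl(e^{s/|S|}-1\bigr)-|\partial S|-\frac{ds}{2},\qquad s\in\R.
\]
This function is convex and negative at zero. If $|S|\ge2$, it has a unique positive root $\beta_S$. If $|S|=1$, its only root is $-2$. The \emph{trap exponents} of a vertex $v$ are
\[
\beta^+_v:=\min\{\beta_S:\ v\in S,\ |S|\ge2\},\qquad \beta_v^-:=2 .
\]
We will see that $2\le\beta_v^+\le C_d$, and that the minimum is attained by a set of size at most $C_d$. Thus $\beta_v^+$ depends only on a bounded neighborhood of $v$.

For $b\in[1,\infty)^V$ and $z\in\R^V$, define the \emph{soft maximum} $M_b(z)$ as the solution $x$ of
\[
\sum_{v\in V}e^{b_v(z_v-x)}=1 .
\]
For constant $b$ this is the free energy $M_b(z)=b^{-1}\log\sum_ve^{bz_v}$.

\medskip

The errors are measured by a Nash constant. For $\theta\in\R^V$, let $\bar\theta$ be its projection onto the zero-sum vectors. Set
\[
\kappa:=\sup_\theta\frac{\|\bar\theta\|_2^2}{\ip{\theta}{\Lap\theta}^{1/2}},\qquad \ell_G:=\log(2+\kappa),
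\]
where $\theta$ ranges over the nonuniform probability vectors on $V$.

\begin{remark}\label{rem:kappa}
One always has $\kappa\le\sqrt{R_{\max}}$, because
$\|\bar\theta\|_2^2=\ip{\theta}{\bar\theta}\le\max\theta-\min\theta\le\sqrt{R_{\max}\ip{\theta}{\Lap\theta}}$.
On the two-dimensional torus $\kappa$ is bounded, although $R_{\max}$ is not.
\end{remark}

Let $\W(U,U')$ be the Wasserstein distance between the laws of two real random variables, that is, the minimum of $\E|U-U'|$ over all couplings. Our first result describes each extreme load separately.

\begin{theorem}[Extreme loads]\label{thm:main}
There is a constant $C$, depending only on $d$, such that on every connected $d$-regular graph
\[
\W\Bigl(-\min_vX_v,\ \frac12\log\sum_ve^{2\Gamma_v}\Bigr)\le C\ell_G ,
\]
and, for every $\delta\in(0,1]$,
\[
\W\Bigl(\max_vX_v,\ M_{\beta^+}(\Gamma)\Bigr)\le C\Bigl(\ell_G+\log\frac1\delta+\E\bigl[M_{\beta^+-\delta}(\Gamma)-M_{\beta^+}(\Gamma)\bigr]\Bigr).
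\]
In particular, the second distance is $O_d(\ell_G+\log\log n)$.
\end{theorem}

Adding the two estimates gives the expected gap.

\begin{corollary}\label{cor:gap}
Let $H_G=\E M_2(\Gamma)+\E M_{\beta^+}(\Gamma)$. On every connected $d$-regular graph, $H_G\ge\frac12\log n$ and
\[
\E[\Gap]=H_G+O_d\bigl(\log(2+H_G)\bigr).
\]
\end{corollary}

When the resistances are bounded, only the traps contribute at first order. This covers tori of any fixed dimension at least three, and vertex-transitive expanders.

\begin{corollary}\label{cor:transient}
If $G$ is vertex-transitive and $\beta$ is the common value of the exponents $\beta_v^+$, then
\[
\E[\Gap]=\Bigl(\frac12+\frac1\beta\Bigr)\log n+O_d(R_{\max}+\log\log n).
\]
\end{corollary}

In dimension two we locate both extremes up to bounded fluctuations.

\begin{theorem}[The torus]\label{thm:torus}
There is a universal constant $C$ such that, on $(\mathbb Z/m\mathbb Z)^2$ with $m\ge3$,
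\[
\E\Bigl|\max_vX_v-\frac{2}{\sqrt\pi}\log m+\frac{3}{4\sqrt\pi}\log\log m\Bigr|\le C,
\qquad
\E\Bigl|\min_vX_v+\Bigl(1+\frac1\pi\Bigr)\log m\Bigr|\le C .
\]
Consequently, with $n=m^2$, the variables $\Gap-\E[\Gap]$ are tight and
\[
\E[\Gap]=\frac12\Bigl(1+\frac1{\sqrt\pi}\Bigr)^2\log n-\frac{3}{4\sqrt\pi}\log\log n+O(1).
\]
\end{theorem}

The coefficient of $\log n$ is about $1.223$. For the range of the free field it is $2/\sqrt\pi\approx1.128$.

\begin{remark}\label{rem:time}
Let $t_G=dn/\lambda$, where $\lambda$ is the smallest positive eigenvalue of $\Lap$. All the statements above hold with $X(t)$ in place of $X$ for every $t\ge t_G\log t_G$.
\end{remark}

\paragraph{Proof overview.}
We read the selected edges backwards in time and attach a dual particle to each vertex. The particle carries a probability vector $\theta$, which evolves by averaging, and a number $y$, which collects the arrivals. Its height $y+\ip{\theta}{\Gamma}$ starts as a value of the free field and converges to a load, or to its negative. We give every particle a weight, roughly exponential in its height, and show that a concave function of the total weight is monotone in expectation.

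For particles whose vector is spread out, the first two orders of a Taylor expansion cancel by Gaussian integration by parts. The remainder is paid for by the decrease of $\log(1+\kappa\|\bar\theta\|_2)$, which is built into the weight. For particles whose vector has a peak, we show that the weight cannot grow faster than in a trap. Particles that are still inside a trap receive weights at the critical exponent. Theorem~\ref{thm:torus} then reduces to Gaussian estimates, and its form comes from the inequalities $\beta^-<2\sqrt\pi<\beta^+$.

\section{Proof of the Main Results}

Constants $c,C>0$ in this section depend only on $d$ and may change between occurrences. We assume that $n$ is large in terms of $d$, which excludes finitely many graphs. Fix a sign $\sigma\in\{+1,-1\}$. We write $\beta=\beta^+$ if $\sigma=+1$ and $\beta=\beta^-$ if $\sigma=-1$, and we study $\max_v\sigma X_v$.

\subsection{Comparing Soft Maxima}

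For integrable random variables define
\[
\W_+(U,U'):=\int_\R\bigl(\Pr(U>x)-\Pr(U'>x)\bigr)_+\,dx .
\]
This quantity satisfies the triangle inequality, and it is at most $\E(U-U')_+$ under any coupling. Since $\W$ is the $L^1$ distance between distribution functions,
\begin{equation}\label{eq:W}
\E U-\E U'\le \W_+(U,U'),\qquad \W(U,U')=2\W_+(U,U')+\E U'-\E U .
\end{equation}

\begin{proposition}[Lower comparison]\label{prop:lower}
We have $\W_+\bigl(M_\beta(\Gamma),M_{\beta+1}(\sigma X)\bigr)\le C\ell_G$.
\end{proposition}

\begin{proposition}[Upper comparison]\label{prop:upper}
For every $\delta\in(0,1]$,
\[
\W_+\bigl(M_{\beta+1/2}(\sigma X),M_{\beta-\delta}(\Gamma)\bigr)\le C\bigl(\ell_G+\log(1/\delta)\bigr).
\]
If $\sigma=-1$, the same holds for $\delta=0$ with right-hand side $C\ell_G$.
\end{proposition}

The propositions are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. We first record two elementary lemmas and deduce the theorem.

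\begin{lemma}\label{lem:soft}
Suppose that $1\le b_v\le b^*$ for all $v$. Then $M_b(z)\ge\max z$, and $M_b(z)$ is nonincreasing in each $b_v$. Moreover, for $0\le\delta\le1$,
\[
M_b(z)\le M_{b+\delta}(z)+\delta\log n,\qquad
\max z\ge M_{b+1/2}(z)-2b^*\bigl(M_b(z)-M_{b+1/2}(z)\bigr).
\]
\end{lemma}

\begin{proof}
Every term of the defining sum is at most one, which gives the first two claims. At $x=M_{b+\delta}(z)$, since $b_v\ge(1-\delta)(b_v+\delta)$, H\"older's inequality gives $\sum_ve^{b_v(z_v-x)}\le n^\delta$. Increasing $x$ by $\delta\log n$ makes this sum at most one. At $x=M_{b+1/2}(z)$ we have
\[
1\le e^{(\max z-x)/2}\sum_ve^{b_v(z_v-x)}\le e^{(\max z-x)/2}\,e^{b^*(M_b(z)-x)},
\]
which is the last claim.
\end{proof}

Call a continuous function $f:\R\to(0,\infty)$ \emph{steep} if $e^xf(x)$ is nonincreasing, and let $N(f)$ be the solution of $f(x)=1$. Multiplying $f$ by $e^a$ moves $N(f)$ by at most $|a|$.

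\begin{lemma}\label{lem:transform}
Let $f_1,f_2$ be random steep functions and let $q\in(0,1]$. If $\E(1+f_1(x))^{-q}\ge\E(1+f_2(x))^{-q}$ for all $x$, then $\W_+(N(f_1),N(f_2))\le4/q$.
\end{lemma}

\begin{proof}
Given $f_i$, let $N_i$ have distribution function $(1+f_i(x))^{-q}$. By assumption $N_2$ stochastically dominates $N_1$, so $\W_+(N_1,N_2)=0$. For $a\ge0$, steepness gives $\Pr(N_i>N(f_i)+a)\le e^{-a}$ and $\Pr(N_i\le N(f_i)-a)\le e^{-qa}$. Hence $\E|N_i-N(f_i)|\le2/q$.
\end{proof}

\subsection{The Extreme Loads}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U=\max_v\sigma X_v$ and $U'=M_\beta(\Gamma)$. Put $\Delta=\ell_G$ if $\sigma=-1$, and
\[
\Delta=\ell_G+\log(1/\delta)+\E[M_{\beta-\delta}(\Gamma)-M_\beta(\Gamma)]
\]
if $\sigma=+1$. The two propositions give
\[
\W_+\bigl(M_{\beta+1/2}(\sigma X),U'\bigr)\le C\Delta,\qquad \E M_{\beta+1}(\sigma X)\ge\E U'-C\Delta .
\]
The first bound implies $\W_+(U,U')\le C\Delta$. Together the two bounds imply $\E[M_{\beta+1/2}(\sigma X)-M_{\beta+1}(\sigma X)]\le C\Delta$. The last inequality of Lemma~\ref{lem:soft} therefore yields $\E U\ge\E U'-C\Delta$, and~\eqref{eq:W} gives $\W(U,U')\le C\Delta$. For the final assertion, take $\delta=1/\log n$ and use Lemma~\ref{lem:soft}.
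\end{proof}

\subsection{The Dual Process}\label{sec:dual}

Let $\1_v$ be the unit vector at $v$, let $\1$ be the all-ones vector, and let $\nu_S$ be the uniform probability vector on $S$. Orient each edge $e=\{u,v\}$ arbitrarily and write $\nabla_e\theta=\theta(u)-\theta(v)$. As in~\cite{Kraizberg}, put
\[
A_e=I-\tfrac12(\1_u-\1_v)(\1_u-\1_v)^{\mathsf T},\qquad c_e=\tfrac12(\1_u+\1_v)-\tfrac1n\1 ,
\]
so that selecting $e$ maps $X(t)$ to $A_eX(t)+c_e$. Regularity gives
\begin{equation}\label{eq:ce}
\sum_ec_e=0,\qquad \sum_e\ip{\theta}{c_e}\ip{\theta'}{c_e}=\frac d2\ip{\bar\theta}{\theta'}-\frac14\sum_e\nabla_e\theta\,\nabla_e\theta' .
\end{equation}
Write $r(\theta)=\|\bar\theta\|_2$ and $g(\theta)=\ip{\theta}{\Lap\theta}^{1/2}$. Then $r(A_e\theta)^2=r(\theta)^2-\frac12(\nabla_e\theta)^2$.

Let $e_1,e_2,\dots$ be independent uniform edges, independent of $\Gamma$. Reversing the order of the first $t$ edges shows that $X(t)$ has the law of $Y_t=\sum_{j\le t}A_{e_1}\cdots A_{e_{j-1}}c_{e_j}$. A \emph{particle} started from a probability vector $\theta_0$ is the process
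\[
\theta_t=A_{e_t}\theta_{t-1},\qquad y_t=y_{t-1}+\sigma\ip{\theta_{t-1}}{c_{e_t}},\qquad y_0=0 .
\]
Thus $y_t=\sigma\ip{\theta_0}{Y_t}$. All particles use the same edges.

We have $\E\, r(\theta_t)^2\le(1-1/t_G)^t$. By~\eqref{eq:ce}, $y_t$ is a martingale with $\E(y_{t+1}-y_t)^2\le\E\, r(\theta_t)^2/n$. Hence $Y_t$ converges almost surely and in $L^2$ to a limit, which we take as $X$, and $\E\|X-Y_t\|_2^2\le t_Ge^{-t/t_G}$. This proves Remark~\ref{rem:time}. It also shows that, almost surely,
\begin{equation}\label{eq:limit}
\theta_t\to\nu_V,\qquad y_t+\ip{\theta_t}{\Gamma}\to\sigma\ip{\theta_0}{X}.
\end{equation}

For a probability vector $\theta$, with $r=r(\theta)\le1$, define
\[
K(\theta)=\log(1+\kappa r),\qquad \psi_e(\theta)=\frac{\kappa\,(\nabla_e\theta)^2}{4r(1+\kappa r)},\qquad \psi(\theta)=\sum_e\psi_e(\theta),
\]
where $\psi_e(\theta)=0$ if $r=0$.

\begin{lemma}\label{lem:nash}
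For probability vectors $\theta,\theta'$ we have $\psi_e(\theta)\le1$ and $K(\theta)-K(A_e\theta)\ge\psi_e(\theta)$. If $\|\bar\theta\|_\infty,\|\bar\theta'\|_\infty\le\eps\le1$, then
\[
\|\bar\theta\|_3^3\le C\,(\psi(\theta)\wedge\eps),\qquad r(\theta)g(\theta')\le C\bigl((\psi(\theta)\wedge\eps)+(\psi(\theta')\wedge\eps)\bigr).
\]
\end{lemma}

\begin{proof}
The first claim follows from $(\nabla_e\theta)^2\le2r^2$. The second follows from the concavity of $K$ as a function of $r^2$.

Take a simple path from a vertex maximizing $|\bar\theta|$ to a vertex where $\bar\theta$ has the opposite sign. Summing the increments of $\bar\theta|\bar\theta|$ along it and using Cauchy--Schwarz gives $\|\bar\theta\|_\infty^2\le2rg$. Since $r^2\le\|\bar\theta\|_\infty$ and $\|\bar\theta\|_1\le2$, we get $r^3\le2g$ and $\|\bar\theta\|_3^3\le4rg$. So it suffices to prove the last inequality of the lemma, and we may assume $r,r'>0$.

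Let $k(r)=(r/\kappa+r^2)^{-1}$, so that $4\psi=k(r)g^2$. From $r^2\le\kappa g$ and $r^3\le2g$ we obtain $r\le3k(r)g$. If $r\le r'$, then $rg'\le r'g'\le12\psi(\theta')$. If $r>r'$, then $k(r)\le k(r')$, and so $rg'\le3k(r)gg'\le6(\psi(\theta)+\psi(\theta'))$. Finally, $rg'\le\sqrt{2d}\,rr'\le C\eps$.
\end{proof}

Say that $\theta$ is \emph{reachable from $v$} if it is obtained from $\1_v$ by finitely many maps $A_e$. Part (b) of the next lemma is due to Gollin et al.~\cite{Tea}; we include the short argument.

\begin{lemma}\label{lem:reach}
Let $\theta$ be reachable from $v$.
\begin{enumerate}[label=(\alph*),nosep]
\item The support of $\theta$ is connected and contains $v$, and the positive entries are at least $2^{1-|\supp\theta|}$. A set of at most $k$ vertices either contains the support or has mass at most $1-2^{-k}$.
\item For every $u$, we have $\theta(u)\le1/(\dist(u,v)+1)$.
\end{enumerate}
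\end{lemma}

\begin{proof}
(a) Selecting a boundary edge of the support adds one vertex and at most halves the smallest positive entry. Other edges preserve the support and do not decrease that entry. This proves the first sentence, and the second as long as $|\supp\theta|\le k+1$. Afterwards, the largest mass of a set of $k$ vertices cannot increase, because $A_e$ is an average of two permutations.

(b) Let $j_u=\dist(u,v)$ and $\Pi(S)=\prod_{u\in S}j_u/(j_u+1)$. We claim that $1-\theta(S)\ge\Pi(S)$ for every $S\subseteq V$. This holds for $\1_v$. Selecting $\{u,u'\}$ with $u\in S$ and $u'\notin S$ replaces the mass of $S$ by the average of the masses of $S\setminus\{u\}$ and $S\cup\{u'\}$. Since $j_{u'}\ge j_u-1$, we have $\Pi(S\setminus\{u\})+\Pi(S\cup\{u'\})\ge2\Pi(S)$, so the claim is preserved. Now take $S=\{u\}$.
\end{proof}

\subsection{Traps}

The function $\Theta_S$ measures exponential growth for a particle that stays at $\nu_S$. Indeed, a direct computation gives
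\[
\sum_{e\notin\partial S}e^{s\ip{\nu_S}{c_e}}=e^{-s/n}\bigl(|E|(1+s/n)+\Theta_S(s)\bigr).
\]
Consequently, for $s$ in a bounded range,
\begin{equation}\label{eq:theta}
e^{-s/n}\Theta_S(s)-\frac Cn\ \le\ \sum_{e\notin\partial S}e^{s\ip{\nu_S}{c_e}}-|E|\ \le\ e^{-s/n}\Theta_S(s).
\end{equation}

\begin{lemma}\label{lem:traps}
We have $2\le\beta_v\le C$. There is an integer $N_0\le C$, equal to $1$ when $\sigma=-1$, such that the following hold for connected proper subsets of $V$.
\begin{enumerate}[label=(\alph*),nosep]
\item Each $v$ lies in a set $S_v$ with $|S_v|\le N_0$ and $\Theta_{S_v}(\sigma\beta_v)=0$. Moreover, $\beta_u\le\beta_v$ for $u\in S_v$.
\item If $v\in S$ and $0\le s\le\beta_v$, then $\Theta_S(\sigma s)\le0$.
\item If $|S|>N_0$ and $0\le s\le\max_v\beta_v$, then $\Theta_S(\sigma s)\le-c|\partial S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=|S|\ge2$ and $p=|\partial S|$. Then $p(k-1)\ge d$, since $p\ge k(d-k+1)\ge d$ when $k\le d$, and $p\ge1$ always. With $a=s/k$, the identity $2|E(S)|=dk-p$ gives
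\[
\Theta_S(s)=\frac{dk}{2}(e^a-1-a)-\frac p2(1+e^a).
\]

Let $\sigma=+1$. Comparing power series shows that $e^a-1-a\le a^2(1+e^a)/4$ for $a\ge0$. Hence
\begin{equation}\label{eq:betaS}
\beta_S\ge2\sqrt{|S|\,|\partial S|/d}\ \ge2 .
\end{equation}
Let $\beta_*$ be the value of $\beta_S$ for a single edge. It depends only on $d$, and $\beta_v\le\beta_*$. Take $N_0=\lceil d\beta_*^2\rceil$. Then $\beta_S\ge2\beta_*$ whenever $|S|>N_0$. The three claims follow from the definition of $\beta_v$, the convexity of $\Theta_S$, and $\Theta_S(0)=-p$.

Let $\sigma=-1$. For a singleton $\Theta_S(-s)=d(s/2-1)$, so we take $S_v=\{v\}$. For $k\ge2$, the inequalities $e^a-1-a<a^2/2$ and $e^a>1+a$ at $a=-2/k$ give
\[
\Theta_S(-2)<\bigl(d-p(k-1)\bigr)/k\le0 .
\]
If $k\ge d+2$, the middle expression is at most $-p/(d+2)$. Only finitely many pairs $(k,p)$ remain. Thus $\Theta_S(-2)\le-cp$ for all $k\ge2$, and convexity finishes the proof.
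\end{proof}

For a radius $R_0$ to be fixed in the next lemma, set
\[
b_v:=\min\{\beta_u:\dist(u,v)\le R_0\}.
\]
Given a probability vector $\theta$ and $\eps\in(0,1)$, keep the edges with $|\nabla_e\theta|\le\eps^2/2$, and call the resulting components of $V$ the \emph{$\eps$-cells}. Let $B$ be the set of edges joining different cells, and let $\theta^\sharp=\sum_S\theta(S)\nu_S$, where $S$ ranges over the cells.

On each cell, $\theta$ oscillates by at most $\eps$. Indeed, suppose that the oscillation is $a$, and follow a simple path of kept edges from the maximum to the minimum. Its $j$th vertex has mass at least $a-j\eps^2/2$, so the path has mass at least $a^2/\eps^2$. In particular, $\|\theta-\theta^\sharp\|_\infty\le\eps$.

\begin{lemma}\label{lem:growth}
There are $R_0$ and $c>0$, depending only on $d$, with the following property. Let $\theta$ be reachable from $v$. Suppose that there are at least two $\eps$-cells, and that no cell of size at most $N_0$ contains $\supp\theta$. Then, for $0\le s\le b_v$,
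\[
\sum_{e\notin B}e^{\sigma s\ip{\theta^\sharp}{c_e}}\le|E|-c|B| .
\]
\end{lemma}

\begin{proof}
For a cell $S$, the edges of $B\setminus\partial S$ are disjoint from $S$. By convexity and~\eqref{eq:theta},
\[
\sum_{e\notin B}e^{\sigma s\ip{\theta^\sharp}{c_e}}-|E|\le e^{-\sigma s/n}\sum_S\theta(S)\bigl(\Theta_S(\sigma s)-|B\setminus\partial S|\bigr).
\]
Call a cell small if it has at most $N_0$ vertices. For any other cell, the bracket is at most $-c|B|$ by Lemma~\ref{lem:traps}(c).

A small cell satisfies $|B\setminus\partial S|\ge|B|/(dN_0+1)$ unless $\partial S=B$. At most one small cell has $\partial S=B$, because two such cells would cover $V$. By Lemma~\ref{lem:reach}(a), its mass is at most $1-2^{-N_0}$.

If a small cell comes within distance $R_0$ of $v$, then $\Theta_S(\sigma s)\le0$ by Lemma~\ref{lem:traps}(b). Otherwise $\theta(S)\Theta_S(\sigma s)\le C/R_0$ by Lemma~\ref{lem:reach}(b). There are at most $2|B|$ cells. The last sum is therefore at most $(-c2^{-N_0}+C/R_0)|B|$, with $c,C$ independent of $R_0$. Choose $R_0$ large.
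\end{proof}

Call $\theta$ \emph{young} if $|\supp\theta|\le N_0$, and let $\tau$ be the first time at which $\theta_t$ is not young.

\begin{lemma}\label{lem:young}
For a particle started from a young vector reachable from $v$, and for $0<\delta\le b_v$,
\[
\frac1{|E|}\,\E\sum_{t<\tau}e^{(b_v-\delta)y_t}\le C\delta^{-N_0}.
\]
\end{lemma}

\begin{proof}
Let $\theta$ be such a vector, with support $S$. Put $a=a(\theta)=\|\theta-\nu_S\|_2\le1$, and define
\[
Q(s)=\sum_{e\notin\partial S}\exp\Bigl(\sigma s\ip{\theta}{c_e}-A\bigl(a(\theta)-a(A_e\theta)\bigr)\Bigr).
\]
An edge $e\notin\partial S$ decreases $a^2$ by $\frac12(\nabla_e\theta)^2$. In particular, $Q(0)\le|E|-1$. We claim that $Q(b_v)\le|E|$ for a large constant $A$. Take $\eps<2^{-N_0}$, so that $S$ is a union of $\eps$-cells by Lemma~\ref{lem:reach}(a).

\emph{Case 1: $S$ is a single cell.} Then $a\le C\eps$. Replacing $\theta$ by $\nu_S$ in the inner products affects only the boundedly many edges inside $S$, each by at most $Ca$. If $a>0$, one of these edges has $|\nabla_e\theta|\ge ca$, and it decreases $a$ by at least $ca$. By~\eqref{eq:theta} and Lemma~\ref{lem:traps}(b),
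\[
Q(b_v)\le|E|+Ca-c\min(1,Aa).
\]

\emph{Case 2: $S$ consists of several cells.} Each edge of $B$ inside $S$ decreases $a$ by at least $\eps^4/16$. Replacing $\theta$ by $\theta^\sharp$ on the remaining edges costs at most $C\eps$ in total. By Lemma~\ref{lem:growth},
\[
Q(b_v)\le|E|-c+C\eps+Ce^{-A\eps^4/16}.
\]

Choosing $\eps$ small and then $A$ large proves the claim. By convexity, $Q(s)\le|E|-c\delta$ for $s=b_v-\delta$. Let $\tau_1$ be the first time at which the support grows. Iterating the last bound gives $\E[e^{sy_t};t<\tau_1]\le e^A(1-c\delta/|E|)^t$. In each step the support grows with probability at most $C/|E|$, and $y$ changes by at most one. Hence
\[
\frac1{|E|}\,\E\sum_{t<\tau_1}e^{sy_t}\le\frac C\delta,\qquad \E\, e^{sy_{\tau_1}}\le\frac C\delta .
\]
The support takes at most $N_0$ values before time $\tau$, so the strong Markov property gives the result.
\end{proof}

\subsection{The Gaussian Replacement Step}\label{sec:replace}

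Fix $x\in\R$ and $q,\eps\in(0,1]$. The constants in this subsection do not depend on them. Consider deterministic states $(y_i,\theta_i)$, one for each $i\in V$, and a partition $V=T\cup D\cup P$.

A particle $j\in T$ is \emph{anchored} at a vertex $o_j$ with $\dist(o_j,j)\le R_0$, and its \emph{height} is $z_j=y_j+\Gamma_{o_j}-x$. Every other particle has height $z_i=y_i+\ip{\theta_i}{\Gamma}-x$. The particles in $D$ are required to satisfy $\|\bar\theta_i\|_\infty\le\eps$. Selecting $e$ adds $h_e(\theta_i)$ to the height of an unanchored particle, where
\[
h_e(\zeta):=\sigma\ip{\zeta}{c_e}-\tfrac12\nabla_e\zeta\,\nabla_e\Gamma .
\]
By~\eqref{eq:ce}, $\sum_eh_e(\zeta)=-\frac12\ip{\zeta}{\Lap\Gamma}$. So for a smooth function $H$ of $\Gamma$ with bounded gradient, Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\E\Bigl[H\sum_eh_e(\zeta)\Bigr]=-\frac d4\,\E\bigl[\partial_{\bar\zeta}H\bigr],
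\end{equation}
where $\partial_{\bar\zeta}$ is the derivative in the direction $\bar\zeta$.

Each particle has a weight $w_i(z_i)>0$. We assume that the first three derivatives of $w_i$ are bounded in absolute value by $Cw_i$. Define
\[
Z=1+\sum_iw_i(z_i),\qquad \mu_i=\frac{w_i(z_i)}{Z},\qquad F(Z)=-\frac{Z^{-q}}q,\qquad \hE[H]=\E[Z^{-q}H].
\]
The function $F$ is increasing and concave, and $ZF'(Z)=Z^{-q}$. Since $Z\ge1$ and $\mu_i\le1$,
\begin{equation}\label{eq:mu}
Z\mu_i^{3/2}\le\min\bigl(w_i,w_i^{3/2}\bigr).
\end{equation}

Put $R_1=R_0+N_0$, and let $\Xi_e$ be the maximum of $|\nabla_{e'}\Gamma|$ over the edges $e'$ within distance $R_1$ of $e$. The symbol $\Lambda_e$ stands for a factor $C\exp(C\Xi_e)$, where $C\ge1$ may change between occurrences. The next lemma lets us treat such factors as constants.

\begin{lemma}\label{lem:tilt}
Let $H\ge0$ satisfy $H(\gamma+f)\le e^{C\|f\|_\infty}H(\gamma)$ for all $\gamma,f\in\R^V$. Then
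\[
\E[H(\Gamma)\Lambda_e]\le C\,\E H(\Gamma),\qquad \E[H(\Gamma)\Lambda_e^{-1}]\ge c\,\E H(\Gamma).
\]
\end{lemma}

\begin{proof}
For $e'=\{u,v\}$, let $f=\frac d2\Lap^+(\1_u-\1_v)$. This vector has zero sum. By the maximum principle, its oscillation is $d/2$ times the effective resistance of $e'$, which is at most one. Thus $\|f\|_\infty\le d/2$, and also $\operatorname{Var}(\nabla_{e'}\Gamma)\le d/2$. For $a\in\R$, the Gaussian shift formula gives
\[
\E\bigl[H(\Gamma)e^{a\nabla_{e'}\Gamma}\bigr]\le e^{a^2d/4}\,\E H(\Gamma+af)\le e^{a^2d/4+C|a|}\,\E H(\Gamma).
\]
Summing over both signs of $a$ and boundedly many edges proves the first bound. The second follows from the first by Cauchy--Schwarz.
\end{proof}

The hypothesis holds for $Z^{-q}$, for $1/Z$, and for each $\mu_i$. It is preserved by linear combinations with nonnegative deterministic coefficients, by bounded powers, and by products of boundedly many factors. We use the lemma only for functions built in this way from weights of the above type.

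Let $Z_e$ be obtained from $Z$ by adding $h_e(\theta_i)$ to $z_i$ for all $i\in D$, with everything else unchanged. Set
\[
\rho_e=\frac{F'(Z_e)}{F'(Z)},\qquad p_e=\sum_{j\in T}\mu_j\Bigl(\frac1n+\1\{\dist(j,e)\le R_1\}\Bigr),
\]\[
\Sigma_D=\hE\sum_{i\in D}\mu_i\,(\psi(\theta_i)\wedge\eps),\qquad \Sigma_T=\hE\sum_{j\in T}\mu_j^{3/2},\qquad \Sigma_P=\hE\sum_{i\in P}\mu_i .
\]

\begin{lemma}\label{lem:replace}
We have $\Lambda_e^{-1}\le\rho_e\le\Lambda_e$, $|\rho_e-1|\le\eps\Lambda_e$, and $\sum_e\hE[\Lambda_ep_e^{3/2}]\le C\Sigma_T$. Moreover, for every $\alpha\in(0,1]$,
\[
\Bigl|\sum_e\E\bigl[F(Z_e)-F(Z)\bigr]\Bigr|+\sum_e\hE\bigl[|\rho_e-1|\,p_e\bigr]\le C\bigl(\alpha^{-2}\Sigma_D+\alpha\Sigma_T+\eps\Sigma_P\bigr).
\]
\end{lemma}

\begin{proof}
Put $t_{ei}=\sum_{u\in e}|\bar\theta_i(u)|$ and $f_e=\sum_{i\in D}\mu_it_{ei}$. For $i\in D$ we have $t_{ei}\le2\eps$ and $|h_e(\theta_i)|\le(1+\Xi_e)t_{ei}$. So each weight changes by a factor at most $\Lambda_e$, and $|\rho_e-1|\le\Lambda_ef_e\le2\eps\Lambda_e$.

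H\"older's inequality gives $(\sum_T\mu_j)^{3/2}\le n^{1/2}\sum_T\mu_j^{3/2}$, and hence $\sum_ep_e^{3/2}\le C\sum_T\mu_j^{3/2}$. Jensen's inequality gives $\sum_ef_e^3\le C\sum_D\mu_i\|\bar\theta_i\|_3^3$. Using Lemmas~\ref{lem:nash} and~\ref{lem:tilt}, together with $p_ef_e\le\alpha p_e^{3/2}+\alpha^{-2}f_e^3$, we obtain the bound on $\sum_e\hE[\Lambda_ep_e^{3/2}]$ and
\begin{equation}\label{eq:pf}
\sum_e\hE[\Lambda_ep_ef_e]\le C(\alpha\Sigma_T+\alpha^{-2}\Sigma_D).
\end{equation}

It remains to estimate $\sum_e\E[F(Z_e)-F(Z)]$. Regard $F$ as a function of the heights. Its second derivatives satisfy
\[
|\partial_{ij}F|\le CZ^{-q}\bigl(\mu_i\1\{i=j\}+\mu_i\mu_j\bigr),
\]
and its third derivative in a direction $a$ is at most $CZ^{-q}\sum_i\mu_i|a_i|^3$ in absolute value. Expand $F(Z_e)-F(Z)$ to second order. The remainder is at most $\Lambda_eZ^{-q}\sum_D\mu_it_{ei}^3$, which contributes at most $C\Sigma_D$ in total.

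Write $\vartheta_j=\1_{o_j}$ for $j\in T$ and $\vartheta_j=\theta_j$ otherwise. By~\eqref{eq:ibp}, the first-order terms contribute
\begin{equation}\label{eq:first}
-\frac d4\sum_{i\in D}\sum_{j\in V}\E[\partial_{ij}F]\,\ip{\bar\theta_i}{\vartheta_j}.
\end{equation}
For the second-order terms, \eqref{eq:ce} and $|\nabla_e\theta_i|\le t_{ei}$ give
\[
\Bigl|\sum_eh_e(\theta_i)h_e(\theta_j)-\frac d2\ip{\bar\theta_i}{\theta_j}\Bigr|\le\sum_e\Lambda_e\bigl(t_{ei}|\nabla_e\theta_j|+t_{ej}|\nabla_e\theta_i|\bigr).
\]
The main term, multiplied by $\frac12\partial_{ij}F$, cancels the part of~\eqref{eq:first} with $j\in D$. In the error term we remove $\Lambda_e$ by Lemma~\ref{lem:tilt}, and use $\sum_et_{ei}|\nabla_e\theta_j|\le Cr(\theta_i)g(\theta_j)$. By Lemma~\ref{lem:nash}, the result is at most $C\Sigma_D$.

Finally, the part of~\eqref{eq:first} with $j\in P$ is at most $C\eps\Sigma_P$ in absolute value. The part with $j\in T$ is at most $C\sum_e\hE[p_ef_e]$, as one sees by choosing an edge that contains $o_j$. Now apply~\eqref{eq:pf}.
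\end{proof}

\subsection{Proof of the Lower Comparison}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Start particle $v$ from $\nu_{S_v}$, where $S_v$ is given by Lemma~\ref{lem:traps}. It is anchored at $v$ until an edge of $\partial S_v$ is selected, and it is then \emph{released}. While it is anchored, its vector stays equal to $\nu_{S_v}$. We put all released particles in $D$, and take $P=\emptyset$ and $\eps=1$.

By convexity, $\Theta_{S_v}(\sigma s)\ge s/\beta_v-1$ for $s\ge\beta_v$. So by~\eqref{eq:theta} there is a constant $C_1$ such that, with $\beta_v'=\beta_v+C_1/n$, the numbers
\[
\chi_{ev}=\1\{e\notin\partial S_v\}\,e^{\sigma\beta_v'\ip{\nu_{S_v}}{c_e}}-1
\]
satisfy $\sum_e\chi_{ev}\ge0$. Note that $\sum_T\mu_j|\chi_{ej}|\le Cp_e$.

Let $A\ge2$ be a large constant, and put $q=1/\log(1+A)$ and $K_*=A+A\log(1+\kappa)$. The weights are
\[
w_v(z)=\begin{cases}
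e^{\beta_v'z}&\text{if $v$ is anchored},\\
e^{(\beta_v+1)z}\,e^{K_*-AK(\theta_v)}&\text{if $v$ is released}.
\end{cases}
\]
No constant $c,C$ below depends on $A$. Fix a state of the particles, and let $Z_e'$ be the value of $Z$ after a step that selects $e$. We show that $\sum_e\E[F(Z_e')-F(Z)]\ge0$.

Let $m_e$ be the sum of $\mu_j^{3/2}$ over the boundedly many particles that $e$ releases. Releasing $j$ changes its height by at most $C(1+\Xi_e)$. Since $\beta_j'\le\beta_j+1\le\frac32\beta_j'$, inequality~\eqref{eq:mu} shows that its new weight is at least $e^A\lambda_eZ\mu_j^{3/2}$. Here $\lambda_e$ is a fixed factor of the form $\Lambda_e^{-1}$. Introduce the intermediate value
\[
\widetilde Z_e=Z_e+Z\sum_{j\in T}\mu_j\chi_{ej}+\lambda_eZm_e .
\]
If the particles that $e$ releases have total $\mu$-mass $a\le1$, then $m_e\ge ca^{3/2}$ and $\widetilde Z_e\ge\Lambda_e^{-1}Z(1-a+m_e)$. Hence $\Lambda_e^{-1}\le\widetilde Z_e/Z\le\Lambda_e$. We also have $|\widetilde Z_e-Z_e|\le CZp_e$. Taylor's formula gives
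\[
F(\widetilde Z_e)-F(Z_e)\ge Z^{-q}\Bigl(\sum_{j\in T}\mu_j\chi_{ej}-C|\rho_e-1|p_e-\Lambda_ep_e^2\Bigr).
\]
Sum over $e$, and use $\sum_e\chi_{ej}\ge0$, $p_e\le2$, and Lemma~\ref{lem:replace} with $\alpha=1$. This gives
\begin{equation}\label{eq:loss}
\sum_e\E\bigl[F(\widetilde Z_e)-F(Z)\bigr]\ge-C(\Sigma_D+\Sigma_T).
\end{equation}

The difference $Z_e'-\widetilde Z_e$ comes from the rest of the newly released weights and from the decrease of $K$. Put $\gamma_e=m_e+\sum_D\mu_i\psi_e(\theta_i)\le1$. By Lemma~\ref{lem:nash},
\[
Z_e'\ge\widetilde Z_e\bigl(1+A\Lambda_e^{-1}\gamma_e\bigr).
\]
For $0\le t\le1$, concavity and the choice of $q$ give $q^{-1}(1-(1+At)^{-q})\ge\frac12t\log(1+A)$. Therefore
\[
F(Z_e')-F(\widetilde Z_e)\ge\log(1+A)\,\Lambda_e^{-1}Z^{-q}\gamma_e .
\]
Every $S_j$ has a boundary edge. By Lemma~\ref{lem:tilt}, these gains sum in expectation to at least $c\log(1+A)(\Sigma_D+\Sigma_T)$. For large $A$ they exceed the loss in~\eqref{eq:loss}.

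Thus $\E Z^{-q}$ is nonincreasing in time. Write $X'_v=\ip{\nu_{S_v}}{X}$. By~\eqref{eq:limit} and bounded convergence, for every $x$,
\[
\E\Bigl(1+\sum_ve^{\beta_v'(\Gamma_v-x)}\Bigr)^{-q}\ge\E\Bigl(1+e^{K_*}\sum_ve^{(\beta_v+1)(\sigma X'_v-x)}\Bigr)^{-q}.
\]
Lemma~\ref{lem:transform} gives $\W_+(M_{\beta'}(\Gamma),M_{\beta+1}(\sigma X'))\le K_*+4/q\le C\ell_G$.

By Lemma~\ref{lem:soft}, $M_\beta(\Gamma)\le M_{\beta'}(\Gamma)+C$. Finally, each $v$ has some $u\in S_v$ with $\sigma X_u\ge\sigma X'_v$, and this $u$ satisfies $\beta_u\le\beta_v$. Each $u$ arises from boundedly many $v$. So at $x=M_{\beta+1}(\sigma X)$ we have $\sum_ve^{(\beta_v+1)(\sigma X'_v-x)}\le C$. Hence $M_{\beta+1}(\sigma X')\le M_{\beta+1}(\sigma X)+C$, which completes the proof.
\end{proof}

\subsection{Proof of the Upper Comparison}\label{sec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $q=1$, and let $\eps\le1/2$ be a small constant. Until $\eps$ is fixed, no constant $c,C$ depends on it. Start particle $v$ from $\1_v$. While its vector is young, it belongs to $T$ and is anchored at a vertex $o_v$ with $\dist(o_v,v)\le R_0$ and $\beta_{o_v}=b_v$. Afterwards it belongs to $D$ if $\|\bar\theta_v\|_\infty\le\eps$, and to $P$ otherwise.

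\medskip
\emph{The weights.} Let
\[
\phi_v(z)=\bigl(e^{-z}+e^{-(b_v+\eps)z}\bigr)^{-1}.
\]
The function $\log\phi_v$ is concave, its slope lies in $[1,b_v+\eps]$, and its first three derivatives are bounded by $C$. Also $\phi_v(z)\le e^{sz}$ for $1\le s\le b_v+\eps$. For a particle started from a young vector $\theta$ reachable from $v$, put
\[
\omega_v(\theta,z)=\frac1{|E|}\,\E\sum_{t<\tau}\phi_v(z+y_t).
\]
Set $\omega_v(\theta,z)=0$ if $\theta$ is not young. Lemma~\ref{lem:young} gives
\begin{equation}\label{eq:omega}
\omega_v(\theta,z)\le C\delta^{-N_0}e^{(b_v-\delta)z},\qquad 0<\delta\le b_v-1 .
\end{equation}
Using $\delta=b_v-1$ for $z\ge0$ and $\delta=1/4$ for $z\le0$, and recalling that $b_v\ge2$, we obtain
\begin{equation}\label{eq:omega2}
\min\bigl(\omega_v,\omega_v^{3/2}\bigr)\le C\phi_v(z).
\end{equation}

Let $A=1/\eps$, choose $A'$ with $e^{-A'\eps^4/8}=\eps$, and put $K_*=A+A'+A\log(1+\kappa)$. The weights are
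\[
w_v(z)=\begin{cases}
\omega_v(\theta_v,z)&\text{if }v\in T,\\
\phi_v(z)\exp\bigl(AK(\theta_v)+A'r(\theta_v)^2-K_*\bigr)&\text{otherwise}.
\end{cases}
\]
They satisfy the derivative bounds of Section~\ref{sec:replace}, because $\omega_v$ is a positive combination of translates of $\phi_v$.

Fix a state, and let $Z_e'$ be the value of $Z$ after a step that selects $e$. By concavity,
\begin{equation}\label{eq:concave}
\sum_e\E\bigl[F(Z_e')-F(Z_e)\bigr]\le\sum_e\hE\Bigl[\rho_e\,\frac{Z_e'-Z_e}{Z}\Bigr].
\end{equation}
The right-hand side is a sum of contributions from the individual particles. We treat the three classes in turn.

\medskip
\emph{Particles in $D$.} Their heights have already been moved in $Z_e$, so only the exponential factor in the weight remains to be updated. By Lemma~\ref{lem:nash}, particle $i$ contributes at most $-\Lambda_e^{-1}\mu_i\min(1,A\psi_e(\theta_i))$ to $\rho_e(Z_e'-Z_e)/Z$. Moreover,
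\[
\sum_e\min(1,A\psi_e)\ge\min(1,A\psi)=\eps^{-1}(\psi\wedge\eps).
\]
By Lemma~\ref{lem:tilt}, the class contributes at most $-c\eps^{-1}\Sigma_D$ to~\eqref{eq:concave}.

\medskip
\emph{Particles in $T$.} For $j\in T$ let
\[
\chi_{ej}=\frac{\omega_j(A_e\theta_j,\ z_j+\sigma\ip{\theta_j}{c_e})}{\omega_j(\theta_j,z_j)}-1 .
\]
Conditioning on the first step in the definition of $\omega_j$ gives $\sum_e\mu_j\chi_{ej}=-\phi_j(z_j)/Z$. If $e$ misses $\supp\theta_j$, then $|\chi_{ej}|\le C/n$. The other edges are boundedly many and satisfy $\chi_{ej}\ge-1$. Since $\sum_e\chi_{ej}\le0$, they also satisfy $\chi_{ej}\le C$. Hence $\sum_T\mu_j|\chi_{ej}|\le Cp_e$.

For boundedly many edges $e$ the particle stops being young. Its height then changes by at most $C(1+\Xi_e)$, so its new weight is at most $e^{-A}\Lambda_e\phi_j(z_j)$. By Lemma~\ref{lem:tilt}, the class contributes at most
\[
-(1-Ce^{-A})\,\hE\sum_{j\in T}\frac{\phi_j(z_j)}{Z}+C\sum_e\hE\bigl[|\rho_e-1|p_e\bigr].
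\]
For small $\eps$, the first term is at most $-c\Sigma_T$ by~\eqref{eq:mu} and~\eqref{eq:omega2}.

\medskip
\emph{Particles in $P$.} Fix $i\in P$, and write $\theta=\theta_i$ and $s=(\log\phi_i)'(z_i)$. By the concavity of $\log\phi_i$, the relative change of the weight is at most
\[
J_e=\exp\bigl(sh_e(\theta)-\tfrac12A'(\nabla_e\theta)^2\bigr)-1 .
\]
Form the $\eps$-cells of $\theta$. There are at least two, since $\|\bar\theta\|_\infty>\eps$. Let $\zeta=\theta-\theta^\sharp$, which has zero sum and satisfies $\|\zeta\|_\infty\le\eps$.

For $e\in B$, the choice of $A'$ and the bound $|\rho_e-1|\le\eps\Lambda_e$ give $\rho_eJ_e\le-1+\eps\Lambda_e$. Since $|h_e(\zeta)|\le\eps\Lambda_e$, we may write this as
\[
\rho_eJ_e\le-1+sh_e(\zeta)+\eps\Lambda_e .
\]
For $e\notin B$ we have $\nabla_e\theta^\sharp=0$, so $h_e(\theta)=\sigma\ip{\theta^\sharp}{c_e}+h_e(\zeta)$. Put $a_e=\sum_{u\in e}(\theta(u)+\theta^\sharp(u)+1/n)$. Then
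\[
\sum_ea_e=3d,\qquad |\ip{\theta^\sharp}{c_e}|\le a_e,\qquad |h_e(\zeta)|\le\Lambda_e\min(\eps,a_e).
\]
Expanding the exponential in $h_e(\zeta)$, we get
\[
\rho_eJ_e\le\rho_e\bigl(e^{sh_e(\theta)}-1\bigr)\le e^{\sigma s\ip{\theta^\sharp}{c_e}}-1+sh_e(\zeta)+\eps\Lambda_ea_e .
\]

The vector $\theta$ is not young, so Lemma~\ref{lem:growth} applies with exponent $\min(s,b_i)$. Passing to the exponent $s\le b_i+\eps$ costs at most $C\eps$. Therefore
\[
\sum_e\rho_eJ_e\le-c|B|+s\sum_eh_e(\zeta)+\eps\sum_{e\in B}\Lambda_e+\eps\sum_e\Lambda_ea_e+C\eps .
\]
Moving $\Gamma$ in the direction $\zeta$ changes every height at rate at most $\eps$. So~\eqref{eq:ibp}, applied to $H=Z^{-q}\mu_is$, gives $|\hE[\mu_is\sum_eh_e(\zeta)]|\le C\eps\,\hE\mu_i$. By Lemma~\ref{lem:tilt}, particle $i$ contributes at most $(-c+C\eps)|B|\,\hE\mu_i$. For small $\eps$, the class contributes at most $-c\Sigma_P$.

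\medskip
\emph{Conclusion.} Combining the three estimates with Lemma~\ref{lem:replace}, we find
\[
\sum_e\E\bigl[F(Z_e')-F(Z)\bigr]\le(C\alpha^{-2}-c\eps^{-1})\Sigma_D+(C\alpha-c)\Sigma_T+(C\eps-c)\Sigma_P .
\]
Fix $\alpha$ small and then $\eps$ small, so that this is nonpositive. Then $\E Z^{-1}$ is nondecreasing in time. By~\eqref{eq:limit} and bounded convergence, for every $x$,
\begin{equation}\label{eq:final}
\E\Bigl(1+e^{-K_*}\sum_v\phi_v(\sigma X_v-x)\Bigr)^{-1}\ge\E\Bigl(1+\sum_v\omega_v(\1_v,\Gamma_{o_v}-x)\Bigr)^{-1}.
\end{equation}
Each vertex is the anchor of boundedly many particles. By~\eqref{eq:omega}, the sum on the right is at most $C\delta^{-N_0}\sum_ue^{(\beta_u-\delta)(\Gamma_u-x)}$. This steep function equals one at a point no larger than $M_{\beta-\delta}(\Gamma)+C+N_0\log(1/\delta)$.

On the left, $\phi_v(z)\ge\frac12e^{(\beta_v+1/2)z}$ for $z\le0$. So $\sum_v\phi_v(\sigma X_v-x)\ge1/2$ at $x=M_{\beta+1/2}(\sigma X)$. The steep function on the left of~\eqref{eq:final} therefore equals one at a point no smaller than $M_{\beta+1/2}(\sigma X)-K_*-\log2$. Since $K_*\le C\ell_G$, Lemma~\ref{lem:transform} proves the first assertion.

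If $\sigma=-1$, then $N_0=1$ and $b_v=2$. The time $\tau$ is geometric with parameter $2/n$, and $y_t=t/n$ for $t<\tau$. Since $\phi_v(z)\le e^{2z-\eps|z|}$,
\[
\omega_v(\1_v,z)=\frac2{dn}\sum_{t\ge0}\Bigl(1-\frac2n\Bigr)^t\phi_v\Bigl(z+\frac tn\Bigr)\le\frac{2e^{2z}}{dn}\sum_{t\ge0}e^{-\eps|z+t/n|}\le Ce^{2z}.
\]
Using this in place of~\eqref{eq:omega} proves the assertion for $\delta=0$.
\end{proof}

\section{Additional Proofs}

\subsection{The Expected Gap on Regular Graphs}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Theorem~\ref{thm:main} gives $\E[\Gap]=H_G+O_d(\ell_G+\log\log n)$. Since $\sum_v\Gamma_v=0$, we have $M_{\beta^+}(\Gamma)\ge0$, and Jensen's inequality gives $M_2(\Gamma)\ge\frac12\log n$. Thus $H_G\ge\frac12\log n$. By the symmetry of $\Gamma$ and Remark~\ref{rem:kappa}, we also have
\[
H_G\ge\E[\max\Gamma-\min\Gamma]\ge c\sqrt{R_{\max}}\ge c\kappa .
\]
So both error terms are $O_d(\log(2+H_G))$.
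\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transient}]
The variable $\Gamma_v$ is the average of $\Gamma_v-\Gamma_u$ over $u$, so its variance is at most $dR_{\max}/2$. For constant $b$, two applications of Jensen's inequality give
\[
\frac{\log n}b\le\E M_b(\Gamma)\le\frac{\log n}b+\frac{bdR_{\max}}4 .
\]
Apply this with $b=2$ and $b=\beta$ in Theorem~\ref{thm:main}, and use Remark~\ref{rem:kappa}.
\end{proof}

\subsection{The Torus}

Let $G=(\mathbb Z/m\mathbb Z)^2$, with $m$ large. Constants are now universal. With $|u-v|$ denoting the Euclidean distance on the torus, we have the standard estimate
\begin{equation}\label{eq:cov}
\Cov(\Gamma_u,\Gamma_v)=2\Lap^+(u,v)=\frac1\pi\log\frac{m}{|u-v|\vee1}+O(1).
\end{equation}
To see it, write $\Lap^+(u,v)=\int_0^\infty(e^{-t\Lap}(u,v)-1/n)\,dt$. Times $t>m^2$ contribute $O(1)$. For $1\le t\le m^2$, the local limit theorem gives $e^{-t\Lap}(u,v)=(4\pi t)^{-1}e^{-|u-v|^2/4t}+O(t^{-2}+m^{-2})$. Put
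\[
a_m=\frac2{\sqrt\pi}\log m-\frac3{4\sqrt\pi}\log\log m .
\]

The next two lemmas concern only the free field, and their proofs are standard. The first is the freezing of the free energy above the critical value $b_c=2\sqrt\pi$; see Madaule~\cite{Madaule} for sharper results on branching random walks.

\begin{lemma}\label{lem:frozen}
For $b=3.8$ we have $\E\max\Gamma\ge a_m-C$ and $\E(M_b(\Gamma)-a_m)_+\le C$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~1.2]{DRZ}, a centered Gaussian field on a square of side $N$ with covariance $\log(N/(|u-v|\vee1))+O(1)$ has expected maximum $2\log N-\frac34\log\log N+O(1)$. Applying this to $\sqrt\pi\,\Gamma$ on a square of side $\lfloor m/2\rfloor$ gives the first bound.

For the second, let $k=\lceil\log_2m\rceil$. View the vertices as leaves of the $4$-ary tree of dyadic squares in $\{0,\dots,2^k-1\}^2$. Let $\Gamma'$ be the branching random walk on this tree with centered Gaussian steps of variance $s^2=(\log2)/\pi$. By~\eqref{eq:cov}, the covariances of $\Gamma'$ exceed those of $\Gamma$ by at most $C$, and the variances differ by at most $C$.

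Kahane's inequality~\cite{Kahane} states that, for concave $\Psi$ of at most polynomial growth and a centered Gaussian vector $U$, the quantity $\E\Psi(\sum_ve^{U_v-\E U_v^2/2})$ does not increase when the covariances are increased entrywise. Apply it with $\Psi(t)=\log(1+\lambda t)$, for a suitable $\lambda>0$, to $b\Gamma'$ and to $b\Gamma$ plus a common independent Gaussian of bounded variance. This gives
\[
\E(M_b(\Gamma)-a_m)_+\le\E(M_b(\Gamma')-a_m)_++C ,
\]
where $M_b(\Gamma')$ is taken over all leaves.

For a node $u$ in generation $j$, put $Q(u)=b_c^2s^2j-b_c\Gamma'(u)$. Since $b_c^2s^2=2\log4$, the expected sum over generation $j$ of $e^{-Q(u)}$ times a function of the ancestral values of $Q$ equals the expectation of that function for a centered Gaussian random walk $(S_i)_{i\le j}$. We use the ballot estimates~\cite[Appendix~A]{Shi}, valid for $y,a\ge0$:
\[
\Pr\Bigl(\min_{i\le l}S_i\ge-y\Bigr)\le\frac{C(1+y)}{(l+1)^{1/2}},\qquad
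\Pr\Bigl(\min_{i\le l}S_i\ge0,\ S_l\in[a,a+1]\Bigr)\le\frac{C(1+a)}{(l+1)^{3/2}} .
\]

Fix $y\ge0$, and put $\gamma=b/b_c\in(1,3/2)$, $t=\frac32\log k-y$, and $h=\lfloor k/2\rfloor$. The sum of $e^{-Q}$ over a generation is a martingale of mean one. So with probability at least $1-e^{-y}$, all nodes satisfy $Q\ge-y$. Call a node $u$ in generation $j\in[h,k]$ a \emph{record} if $Q\ge-y$ along its ancestral line and $u$ minimizes $Q$ along that line from generation $h$ on. Assign each leaf to the ancestor that minimizes $Q$ from generation $h$ on. On the above event,
\begin{equation}\label{eq:records}
\sum_{\text{leaves }w}e^{-\gamma(Q(w)-t)}\le\sum_{\text{records }u}e^{-\gamma(Q(u)-t)}\,U_u .
\end{equation}
Here $U_u$ is the sum of $e^{-\gamma(Q(w)-Q(u))}$ over the leaves $w$ below $u$ such that $Q\ge Q(u)$ on the path from $u$ to $w$. It is independent of the ancestral line of $u$, and the second ballot estimate gives $\E U_u\le C(k-j+1)^{-3/2}$.

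For $a\in\mathbb Z$, the expected number of records in generation $j$ with $Q(u)-t\in[a,a+1)$ is at most
\[
Ce^{t+a}\cdot(1+y)k^{-1/2}\cdot(j-h+1)^{-1/2}\cdot k^{-1/2}.
\]
The last three factors come from the first $\lfloor k/4\rfloor$ steps of the walk, from its last $j-h$ steps read backwards, and from the Gaussian density of the sum of the remaining steps. Now use the subadditivity and concavity of $\min(1,\cdot)$. The probability that the right-hand side of~\eqref{eq:records} is at least one is bounded by
\[
C(1+y)e^{-y}\sum_{j=h}^k\Bigl(\frac{k}{j-h+1}\Bigr)^{1/2}\sum_{a\in\mathbb Z}e^a\min\bigl(1,e^{-\gamma a}(k-j+1)^{-3/2}\bigr).
\]
The inner sum is at most $C(k-j+1)^{-3/(2\gamma)}$. Since $3/(2\gamma)>1$, the whole expression is at most $C(1+y)e^{-y}$.

If the left-hand side of~\eqref{eq:records} is less than one, then $M_b(\Gamma')\le b_cs^2k-t/b_c\le a_m+y/b_c+C$. Integrating over $y$ finishes the proof.
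\end{proof}

At $b=2$ the second moment method applies. For the lower tail we use the concentration argument of Talagrand, as in~\cite{CarmonaHu}.

\begin{lemma}\label{lem:liquid}
We have $\E\,|M_2(\Gamma)-(1+1/\pi)\log m|\le C$.
\end{lemma}

\begin{proof}
Let $\mathcal Z_v=e^{2\Gamma_v}/(n\E e^{2\Gamma_v})$ and $\mathcal Z=\sum_v\mathcal Z_v$. By~\eqref{eq:cov} and transitivity, $M_2(\Gamma)=(1+1/\pi)\log m+\frac12\log\mathcal Z+O(1)$. Since $\E\mathcal Z=1$, it suffices to show that $\E\log\mathcal Z\ge-C$.

By~\eqref{eq:cov} and $4/\pi<2$,
\[
\E\sum_{u,v}\mathcal Z_u\mathcal Z_v\bigl(1+|\Cov(\Gamma_u,\Gamma_v)|\bigr)\le\frac C{n^2}\sum_{u,v}\Bigl(\frac m{|u-v|\vee1}\Bigr)^{4/\pi}\Bigl(1+\log\frac m{|u-v|\vee1}\Bigr)\le C .
\]
Write $\Gamma$ as a linear function of a standard Gaussian vector $\eta$. Then $\log\mathcal Z$ is convex in $\eta$, and
\[
|\nabla\log\mathcal Z|^2=4\mathcal Z^{-2}\sum_{u,v}\mathcal Z_u\mathcal Z_v\Cov(\Gamma_u,\Gamma_v).
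\]
By the Paley--Zygmund and Markov inequalities, the set $\mathcal A=\{\mathcal Z\ge1/2,\ |\nabla\log\mathcal Z|\le C\}$ has probability at least $c$, for a suitable $C$. Convexity gives $\log\mathcal Z\ge-\log2-C\dist(\eta,\mathcal A)$. Gaussian concentration gives $\E\dist(\eta,\mathcal A)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
We first bound $\kappa$. For every $t>0$, the Laplacian has at most $Cnt$ eigenvalues in $(0,t]$. The Fourier coefficients of a probability vector have modulus at most one. Splitting Parseval's identity at $t$ therefore gives $r(\theta)^2\le Ct+g(\theta)^2/t$. Taking $t=g(\theta)$ shows that $\kappa\le C$. The estimate for the smallest load now follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:liquid}.

Next we check that $\beta_v^+\ge4$. By~\eqref{eq:betaS}, $\beta_S\ge\sqrt{|S|\,|\partial S|}$. The torus is $4$-edge-connected, which settles the case $|S|\ge4$. If $|S|=3$, then $|\partial S|\ge6$. If $|S|=2$, then $\Theta_S(4)=e^2-15<0$.

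Take $\delta=1/5$. By Lemma~\ref{lem:soft},
\[
\max\Gamma\le M_{\beta^+}(\Gamma)\le M_{\beta^+-\delta}(\Gamma)\le M_{3.8}(\Gamma).
\]
By Lemma~\ref{lem:frozen}, each of these four variables is within $C$ of $a_m$ in $L^1$. The second estimate of Theorem~\ref{thm:main} now gives $\E|\max_vX_v-a_m|\le C$. The statement about the gap follows from $1+1/\pi+2/\sqrt\pi=(1+1/\sqrt\pi)^2$.
\end{proof}

\section{Further Discussion}

Theorem~\ref{thm:torus} gives tightness, but we have not proved convergence in law. We expect both recentered extremes to converge to randomly shifted Gumbel laws. The shift should come from critical Gaussian multiplicative chaos for the largest load, and from subcritical chaos for the smallest.

\medskip

The general estimate for the largest load contains an error $\log\log n$ that is absent for the smallest load. In the proof, it allows a particle to pass through several nested traps with nearly the same exponent. It would be interesting to know whether this error can be removed when all minimizing traps have the same size.

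\medskip

Our constants depend on the degree, and we have considered only unit arrivals. Independent random arrival sizes change both the variance of the free field and the trap exponents. On the torus, we expect this to produce a transition in each extreme, according to whether its trap exponent lies above or below the freezing point.

\medskip

Finally, the greedy two-choice process also has traps, since a vertex receives nothing while its edges are not selected. One may ask whether its extreme loads are again free energies of a Gaussian field. Our method relies on the linearity of averaging and does not apply to that process.

\begin{thebibliography}{99}

\bibitem{AldousLanoue}
D.~Aldous and D.~Lanoue,
A lecture on the averaging process,
\emph{Probability Surveys} \textbf{9} (2012), 90--102.

\bibitem{ANS}
D.~Alistarh, G.~Nadiradze, and A.~Sabour,
Dynamic averaging load balancing on cycles,
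\emph{Algorithmica} \textbf{84} (2022), 1007--1029.

\bibitem{ABKU}
Y.~Azar, A.~Z.~Broder, A.~R.~Karlin, and E.~Upfal,
Balanced allocations,
\emph{SIAM Journal on Computing} \textbf{29} (1999), 180--200.

\bibitem{BF}
N.~Bansal and O.~N.~Feldheim,
The power of two choices in graphical allocation,
in \emph{Proceedings of STOC 2022}; arXiv:2106.06051.

\bibitem{BH}
R.~Bauerschmidt and M.~Hofstetter,
Maximum and coupling of the sine-Gordon field,
\emph{Annals of Probability} \textbf{50} (2022), 455--508.

\bibitem{BeliusWu}
D.~Belius and W.~Wu,
Maximum of the Ginzburg--Landau fields,
\emph{Annals of Probability} \textbf{48} (2020), 2647--2679.

\bibitem{BHHKR}
P.~Berenbrink, L.~Hintze, H.~Hosseinpour, D.~Kaaser, and M.~Rau,
Dynamic averaging load balancing on arbitrary graphs,
in \emph{Proceedings of ICALP 2023}, LIPIcs, vol.~261, 18:1--18:18.

\bibitem{BZ}
M.~Bramson and O.~Zeitouni,
Tightness of the recentered maximum of the two-dimensional discrete Gaussian free field,
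\emph{Communications on Pure and Applied Mathematics} \textbf{65} (2012), 1--20.

\bibitem{CarmonaHu}
P.~Carmona and Y.~Hu,
On the partition function of a directed polymer in a Gaussian random environment,
\emph{Probability Theory and Related Fields} \textbf{124} (2002), 431--457.

\bibitem{Chatterjee}
S.~Chatterjee,
A simple invariance theorem,
arXiv:math/0508213 (2005).

\bibitem{CDSZ}
S.~Chatterjee, P.~Diaconis, A.~Sly, and L.~Zhang,
A phase transition for repeated averages,
\emph{Annals of Probability} \textbf{50} (2022), 1--17.

\bibitem{DRZ}
J.~Ding, R.~Roy, and O.~Zeitouni,
Convergence of the centered maximum of log-correlated Gaussian fields,
\emph{Annals of Probability} \textbf{45} (2017), 3886--3928.

\bibitem{Tea}
J.~P.~Gollin, K.~Hendrey, H.~Huang, T.~Huynh, B.~Mohar, S.~Oum, N.~Yang, W.-H.~Yu, and X.~Zhu,
Sharing tea on a graph,
arXiv:2405.15353 (2024).

\bibitem{Kahane}
J.-P.~Kahane,
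Sur le chaos multiplicatif,
\emph{Annales des Sciences Math\'ematiques du Qu\'ebec} \textbf{9} (1985), 105--150.

\bibitem{Kraizberg}
D.~Kraizberg,
Dynamic averaging on regular graphs,
arXiv:2607.00966 (2026).

\bibitem{Madaule}
T.~Madaule,
Convergence in law for the branching random walk seen from its tip,
\emph{Journal of Theoretical Probability} \textbf{30} (2017), 27--63.

\bibitem{Okechukwu}
O.~Okechukwu,
Local decisions, diffusive influence, and lower bounds for graphical balanced allocation,
arXiv:2609.38726 (2026).

\bibitem{PTW}
Y.~Peres, K.~Talwar, and U.~Wieder,
Graphical balanced allocations and the $(1+\beta)$-choice process,
\emph{Random Structures \& Algorithms} \textbf{47} (2015), 760--775.

\bibitem{Shi}
Z.~Shi,
\emph{Branching Random Walks},
Lecture Notes in Mathematics, vol.~2151, Springer (2015).

\bibitem{YaoZhang}
D.~Yao and L.~Zhang,
Repeated averaging on random $d$-regular graphs,
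arXiv:2609.25729 (2026).

\end{thebibliography}
\end{document}
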